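\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,proof}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{nclaim}{Claim}

\newcommand\I{\mathsf{I}}
\newcommand\ot{\otimes}
\newcommand\bs{\backslash}
\newcommand\n{\mathord{-}}
\newcommand\seq[2]{#1 \longrightarrow #2}
\newcommand\sem[1]{\llbracket #1 \rrbracket}
\newcommand\fr[1]{\langle #1 \rangle}
\newcommand\lez{\leq_0}
\newcommand\neu{\mathrel{\triangleright}}
\newcommand\iput{\mathsf{put}\,}
\newcommand\ilock{\mathsf{lock}\,}
\newcommand\iread{\mathsf{read}}
\newcommand\idrop{\mathsf{drop}\,}
\newcommand\icopy{\mathsf{copy}}
\newcommand\iset{\mathsf{set}}
\newcommand\shift{\mathsf{shift}}
\newcommand\live{\mathrm{Live}}
\newcommand\W{\mathbb{W}}

\begin{document}
\title{The Complexity of the Skew Lambek Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

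\begin{abstract}
A skew monoidal category whose tensor has both right adjoints is a model of Lambek's syntactic calculus with the associativity and unit laws holding in one direction only. We prove that it is NP-complete to decide whether there is a map between two given objects of the free such category. The lower bound needs no unit and holds for formulae built from the two divisions alone. Thus the single law $(A\ot B)\ot C \leq A\ot(B\ot C)$ takes the non-associative Lambek calculus from polynomial time to NP-completeness. The hardness has a different source than in the theorems of Pentus and Savateev: every sequent produced by our reduction is derivable in the associative calculus. We also give a polynomial algorithm for formulae with no positive left division and no negative tensor or unit. On these formulae the skew and associative calculi have the same theorems, so the algorithm extends Savateev's result for one division to a fragment of the ordinary Lambek calculus with unit that contains both divisions and the tensor.
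\end{abstract}

\maketitle

\section{Introduction}

In a skew monoidal category \cite{Szl}, the unitors and the associator have a prescribed direction and need not be invertible. Even the free such category is intricate, since maps between formulae with the same atoms may fail to exist or to be unique. Lack and Street \cite{LS} described it combinatorially. Uustalu, Veltri and Zeilberger \cite{UVZ}, extending Zeilberger's treatment of the Tamari order \cite{Zei}, described it by a sequent calculus with a \emph{stoup}, and obtained procedures for finding and comparing its maps.

Their model was Lambek's syntactic calculus \cite{Lam58}, and the first problem they propose for future work is to bring in implication. For one implication, which corresponds to Street's skew closed structure \cite{Str}, a sequent calculus was given by Uustalu, Veltri and Wan \cite{UVW}. Lambek's calculus, however, has two implications, the divisions $/$ and $\bs$. Wan \cite{Wan} observed that the existing stoup calculi do not accommodate the second, and gave a calculus with tree-shaped antecedents for skew monoidal categories closed on both sides. We call the resulting logic the \emph{skew Lambek calculus}.

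This logic lies between two classical systems whose complexity is known. The non-associative Lambek calculus \cite{Lam61} is decidable in polynomial time, by results of Aarts and Trautwein \cite{AT} and de Groote \cite{dG}. The associative calculus is NP-complete by a theorem of Pentus \cite{Pen}. Savateev showed that it stays NP-complete without the tensor \cite{Sav11}, and becomes polynomial when only one division is kept \cite{Sav09}. These results give no bound for the logic in between, and to our knowledge its complexity has not been determined.

In this paper we show that the skew Lambek calculus is NP-complete, with or without the unit, and already for formulae without tensors (Theorem~\ref{thm:main}). The upper bound comes from a stoup calculus with nested antecedents. The lower bound is the main point. It uses a succedent as a program that operates on the antecedent as on a queue. The right rule for $\bs$ encloses the queue in a bracket. Since associativity runs one way only, nothing can be removed from the right end of this bracket until the formulae to its left are gone. This couples the two ends of the queue, and lets a program copy a bit from one end to the other.

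We then show that, for formulae with no negative tensor or unit, forbidding the right rule for $\bs$ brings theoremhood down to polynomial time (Theorem~\ref{thm:poly}). This holds for the associative calculus with unit as well. In particular, its tensor-free fragment is NP-complete with both right rules and polynomial with either one.

The paper proceeds as follows. Section~\ref{sec:cat} defines the logic and its down-set models. Section~\ref{sec:calc} presents the sequent calculus and proves the upper bound. Section~\ref{sec:prog} encodes satisfiability, and Section~\ref{sec:model} proves the encoding faithful. Section~\ref{sec:poly} treats the polynomial subsystem. Section~\ref{sec:comp} compares our arguments with those of Pentus and Savateev, and Section~\ref{sec:concl} lists some remaining questions.

\section{Skew Biclosed Categories}\label{sec:cat}

A \emph{skew monoidal category} has an object $\I$, a bifunctor $\ot$ and natural transformations $\lambda$, $\rho$, $\alpha$, directed as below and subject to Mac Lane's five original axioms \cite{Szl}. It is \emph{biclosed} if the functors $-\ot B$ and $B\ot -$ have right adjoints $-/B$ and $B\bs -$ for every $B$.

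The objects of the free skew biclosed category on a set of atoms are the \emph{formulae}, built from atoms and $\I$ by $\ot$, $/$ and $\bs$. We write $A\leq C$ if there is a map from $A$ to $C$. The equations between maps play no role in this relation. It is the least preorder for which $\ot$ is monotone,
\[
(\lambda)\ \ \I\ot A\leq A,\qquad
(\rho)\ \ A\leq A\ot\I,\qquad
(\alpha)\ \ (A\ot B)\ot C\leq A\ot(B\ot C),
\]
and
\[
A\leq C/B \iff A\ot B\leq C \iff B\leq A\bs C .
\]
Omitting $\I$, $\lambda$ and $\rho$ gives a preorder $\lez$ on the unit-free formulae. It is the non-associative Lambek calculus extended by $\alpha$. Clearly $A\lez C$ implies $A\leq C$.

Unbracketed tensors associate to the left. A formula is \emph{product-free} if it is built from atoms by $/$ and $\bs$. In $A/B$ and $B\bs A$ we call $A$ the \emph{numerator} and $B$ the \emph{denominator}.

\begin{lemma}\label{lem:basic}
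The following hold for $\leq$, and the first three also for $\lez$.
\begin{enumerate}
\item[(a)] $(A/B)\ot B\leq A$, \ $B\ot(B\bs A)\leq A$, \ and \ $B\leq A/(B\bs A)$.
\item[(b)] $(A/B)\ot(B/C)\leq A/C$.
\item[(c)] $A\ot B_1\ot\dots\ot B_k\leq A\ot(B_1\ot\dots\ot B_k)$ for $k\geq1$.
\item[(d)] $A\ot B_1\ot\dots\ot B_k\leq A\ot(\I\ot B_1\ot\dots\ot B_k)$ for $k\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is residuation, and (b) follows from $\alpha$ and (a). Part (c) follows from $\alpha$ by induction on $k$, and (d) from $\rho$ and (c).
\end{proof}

A \emph{skew monoidal preorder} is a preordered set with a monotone product and an element $1$ satisfying $\lambda$, $\rho$ and $\alpha$. For down-closed subsets $X,Y$, put $\I={\downarrow}1$ and
\begin{gather*}
X\ot Y={\downarrow}\{x\cdot y\mid x\in X,\ y\in Y\},\\
X/Y=\{x\mid x\cdot y\in X\text{ for all }y\in Y\},\qquad
Y\bs X=\{x\mid y\cdot x\in X\text{ for all }y\in Y\}.
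\end{gather*}
These operations satisfy all the laws that generate $\leq$. So a choice of down-sets $\sem p$ for the atoms extends to all formulae, and
\begin{equation}\label{eq:sound}
A\leq C \quad\text{implies}\quad \sem A\subseteq\sem C .
\end{equation}
The same holds for $\lez$ when the element $1$ is omitted.

\section{A Skew Lambek Sequent Calculus}\label{sec:calc}

One unit rule of Wan's calculus enlarges the antecedent when read upwards, so cut elimination alone does not bound the size of derivations. We therefore return to the stoup calculi of \cite{UVZ,UVW} and allow their antecedents to nest.

An \emph{antecedent} $\Theta$ has the form $S\mid\Gamma$. The stoup $S$ is a formula or is empty, written $\n$. The context $\Gamma$ is a list of \emph{items}, and an item $[\Theta']$ is an antecedent in brackets. A formula $A$ in a context abbreviates the item $[A\mid{}]$, and $\Theta,\Gamma$ denotes $\Theta$ with $\Gamma$ appended to its context. A succedent $G$ is a formula or a \emph{frozen} division $\fr{B\bs A}$, to which no right rule applies. The rules are in Figure~\ref{fig:rules}.

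\begin{figure}[t]
\small
\begin{gather*}
\infer[\mathsf{id}]{\seq{p\mid{}}{p}}{}
\qquad
\infer[\mathsf{id}]{\seq{B\bs A\mid{}}{\fr{B\bs A}}}{}
\qquad
\infer[\shift]{\seq{\n\mid[\Theta],\Gamma}{G}}{\seq{\Theta,\Gamma}{G}}
\\[6pt]
\infer[\I\mathsf L]{\seq{\I\mid\Gamma}{G}}{\seq{\n\mid\Gamma}{G}}
\qquad
\infer[\I\mathsf R]{\seq{\n\mid{}}{\I}}{}
\\[6pt]
\infer[\ot\mathsf L]{\seq{A\ot B\mid\Gamma}{G}}{\seq{A\mid B,\Gamma}{G}}
\qquad
\infer[\ot\mathsf R]{\seq{\Theta,\Gamma}{A\ot B}}{\seq{\Theta}{A} & \seq{\n\mid\Gamma}{B}}
\\[6pt]
\infer[/\mathsf L]{\seq{A/B\mid\Gamma,\Delta}{G}}{\seq{\n\mid\Gamma}{B} & \seq{A\mid\Delta}{G}}
\qquad
\infer[/\mathsf R]{\seq{\Theta}{A/B}}{\seq{\Theta,B}{A}}
\\[6pt]
\infer[\bs\mathsf L]{\seq{\Theta,\Gamma,\Delta}{G}}{\seq{\Theta}{B} & \seq{\n\mid\Gamma}{\fr{B\bs A}} & \seq{A\mid\Delta}{G}}
\qquad
\infer[\bs\mathsf R]{\seq{\Theta}{B\bs A}}{\seq{B\mid[\Theta]}{A}}
\end{gather*}
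\caption{Rules of the skew Lambek sequent calculus ($p$ is an atom)}
\label{fig:rules}
\end{figure}

Read upwards, the two right rules for the divisions behave differently. The rule $/\mathsf R$ adds a formula at the end of the context. The rule $\bs\mathsf R$ packs the whole antecedent into one item. Only $\shift$ opens an item, and it does so only when nothing stands to the left of it.

We interpret $S\mid[\Theta_1],\dots,[\Theta_k]$ as the formula $S\ot\overline{\Theta}_1\ot\dots\ot\overline{\Theta}_k$, where $\overline\Theta$ denotes the interpretation of $\Theta$ and an empty stoup is read as $\I$. A frozen formula is read as the formula itself.

\begin{lemma}[Soundness]\label{lem:sound}
If $\seq\Theta G$ is derivable, then $\overline\Theta\leq G$.
\end{lemma}
\begin{proof}
By induction on the derivation. The rule $\shift$ uses $\lambda$. The rules $\ot\mathsf R$, $/\mathsf L$ and $\bs\mathsf L$ use Lemma~\ref{lem:basic}(d) to group $\Gamma$, followed in the last two cases by Lemma~\ref{lem:basic}(a). The remaining rules are immediate.
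\end{proof}

For completeness we build a model out of the calculus, in the manner of Okada \cite{Oka}. Write $\Theta\preceq\Theta'$ if, for all $\Gamma$ and $G$, derivability of $\seq{\Theta',\Gamma}{G}$ implies derivability of $\seq{\Theta,\Gamma}{G}$. Let $\Theta\cdot U$ be the antecedent $\Theta,[U]$, and let $1=(\n\mid{})$.

\begin{lemma}[Replacement]\label{lem:repl}
Suppose $(\n\mid\Gamma)\preceq U$. Replacing an item $[U]$ by the list $\Gamma$, at any depth in a derivable sequent, gives a derivable sequent.
\end{lemma}
\begin{proof}
By induction on the derivation. Axioms contain no items. If the last rule is a $\shift$ that opens the chosen item, its premise is $\seq{U,\Delta}{G}$, and the assumption gives $\seq{\n\mid\Gamma,\Delta}{G}$. In every other case the item lies inside an antecedent or list that is passed unchanged to one premise. We apply the induction hypothesis to that premise and reapply the rule.
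\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $A\leq C$, then $\seq{A\mid{}}{C}$ is derivable.
\end{lemma}
\begin{proof}
We first check that antecedents form a skew monoidal preorder under $\preceq$. The rule $\shift$ gives $1\cdot U\preceq U$. The product is monotone on the left by definition. If $U'\preceq U$, then $(\n\mid[U'])\preceq U$, so it is monotone on the right by Lemma~\ref{lem:repl}. Replacing $[1]$ by the empty list gives $\Theta\preceq\Theta\cdot1$. Finally, $(\n\mid[U],[V])\preceq U\cdot V$ by $\shift$, so Lemma~\ref{lem:repl} gives $(\Theta\cdot U)\cdot V\preceq\Theta\cdot(U\cdot V)$.

Identify a formula $A$ with the antecedent $A\mid{}$. The left rules, with $\shift$ and the frozen axiom, give $\I\preceq1$ and $A\ot B\preceq A\cdot B$, and also
\[
(A/B)\cdot U\preceq A,\qquad U\cdot(B\bs A)\preceq A
\qquad\text{whenever $\seq UB$ is derivable.}
\]
Let $D(A)$ be the down-set of all $\Theta$ with $\seq\Theta A$ derivable, and put $\sem p=D(p)$ for atoms. We show by induction on $A$ that $A\in\sem A\subseteq D(A)$.

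For a compound formula, membership follows from the four inequalities just listed and the induction hypothesis. The inclusion for $\I$ follows from $\I\mathsf R$. If $\Theta\preceq U\cdot V$ with $U\in D(A)$ and $V\in D(B)$, then $\shift$ and $\ot\mathsf R$ give $\Theta\in D(A\ot B)$. If $\Theta\in\sem{A/B}$, then $\Theta\cdot B\in\sem A\subseteq D(A)$ and $/\mathsf R$ applies. If $\Theta\in\sem{B\bs A}$, then $B\cdot\Theta\in D(A)$ and $\bs\mathsf R$ applies.

By \eqref{eq:sound}, $A\leq C$ now gives $A\in\sem A\subseteq\sem C\subseteq D(C)$.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:np}
The relations $\leq$ and $\lez$ are in NP.
\end{theorem}
\begin{proof}
Let the \emph{weight} of a sequent be its number of occurrences of $\I,\ot,/,\bs$, with those in a frozen succedent counted negatively. The $\mathsf{id}$ axioms have weight $0$, and $\shift$ preserves weight. For every left or right rule, the weight of the conclusion exceeds the total weight of the premises by $1$. Hence a derivation of a sequent $\seq{A\mid{}}{C}$ of weight $N$ has exactly $N$ left and right rules.

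Read upwards, each of these rules creates at most one item, and each $\shift$ removes one. So there are at most $N$ shifts, and each sequent has at most $N$ items, counted at all depths. By induction on derivations, a frozen succedent is always a subformula of its antecedent. It follows that only subformulae of $A$ and $C$ occur. The derivation therefore has polynomial size, and Lemmata~\ref{lem:sound} and \ref{lem:complete} give the result for $\leq$.

For $\lez$, delete the rules for $\I$ and allow an empty stoup only in the conclusion of $\shift$. Interpret $\n\mid[\Theta],\Gamma$ as $\Theta,\Gamma$. Soundness then uses Lemma~\ref{lem:basic}(c) in place of (d). For completeness, take the antecedents containing no empty stoup and omit the statements about $1$ and $\I$. Lemma~\ref{lem:repl} and the size bound are unchanged.
\end{proof}

\section{Succedents as Programs}\label{sec:prog}

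Fix a Boolean formula $\varphi$ in conjunctive normal form, with variables $1,\dots,n$ and clauses $1,\dots,m$, where $n,m\geq1$. We use atoms $s$, $y$ and $z,r_1,\dots,r_m$, and call the last $m+1$ of them \emph{states}. The data of our programs are the formulae
\[
\ell=z/z,\qquad e_j=z/r_j,\qquad f_j=r_j/z,\qquad d_j=(\ell/f_j)/e_j .
\]
By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:data}
e_j\lez\ell/f_j,\qquad d_j\ot e_j\lez\ell/f_j .
\end{equation}
In place of the tensor we use the product-free formula
\[
A*B=s/(B\bs(A\bs s)).
\]
By $\alpha$ and Lemma~\ref{lem:basic}(a), we have $A\ot B\lez A*B$.

An \emph{instruction} is one of the following operations on formulae, where $p,q$ are states:
\[
\begin{array}{l@{\qquad\qquad}l}
\iput D:\ K\mapsto K/D, & \iread(p,q):\ K\mapsto p/(K\bs q),\\[2pt]
\ilock D:\ K\mapsto D\bs K, & \idrop D:\ K\mapsto K*D .
\end{array}
\]
A \emph{program} $\pi=\iota_1;\dots;\iota_k$ acts by $\pi[K]=\iota_1(\cdots\iota_k(K)\cdots)$. Informally, $\mathsf{put}$ and $\mathsf{drop}$ add and remove data at the right end of the antecedent, while $\mathsf{lock}$ and $\iread$ do so at the left end. For each clause $j$, define
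\begin{align*}
\iset_j={}&\iput e_j;\ \iput f_j;\ \iread(z,z),\\
\icopy_j={}&\iput d_j;\ \ilock f_j;\ \ilock e_j;\ \iread(z,z);\ \iput e_j;\ \idrop(\ell/f_j);\\
&\iread(z,r_j);\ \iread(r_j,z);\ \iput e_j;\ \iput f_j .
\end{align*}

The idea of $\icopy_j$ is as follows. A pair $e_jf_j$ records that clause $j$ is satisfied, and a preceding $d_j$ spoils the record. The program always writes such a pair, and must drop its own $d_j$ to leave the pair unspoiled. This $d_j$ is trapped in a bracket until the two locked formulae have been read. If they are read early, then the later instruction $\iread(z,r_j)$ has to find an unspoiled pair in the old data.

For $t\in\{0,1\}$, let $J(i,t)$ be the set of clauses satisfied by giving variable $i$ the value $t$. Let $\kappa_j$ be $\iset_j$ if $j\in J(i,t)$ and $\icopy_j$ otherwise, and put
\[
P_{i,t}=\bigl(\iread(z,z);\ \kappa_1;\ \dots;\ \kappa_m;\ \iput y;\ \iread(z,z)\bigr)[y].
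\]
Finally, for $i=n,\dots,1$, define
\begin{align*}
K_{n+1}&=\bigl(\iput y;\ \iread(z,r_1);\ \iread(r_1,r_2);\ \dots;\ \iread(r_m,z)\bigr)[y],\\
c_i&=(y/y)/K_{i+1},\\
K_i&=\bigl(\iput c_i;\ \ilock\ell;\ \iput\ell\bigr)[P_{i,0}*P_{i,1}] .
\end{align*}
All these formulae are product-free. Since $K_{i+1}$ occurs only once in $K_i$, the formula $K_1$ has $O(nm)$ connectives and is computable in polynomial time.

\begin{nclaim}\label{claim}
$\varphi$ is satisfiable iff $\ell\lez K_1$ iff $\ell\leq K_1$.
\end{nclaim}

Here we derive $\ell\lez K_1$ from a satisfying assignment. The next section recovers an assignment from $\ell\leq K_1$.

Say that $\pi$ \emph{takes $U$ to $V$} if $V\lez K$ implies $U\lez\pi[K]$ for every $K$. This notion is compatible with composition of programs, and it is preserved when $U$ is decreased. We have the following rules.
\begin{itemize}
\item $\iput D$ takes $U$ to $U\ot D$, and $\ilock D$ takes $U$ to $D\ot U$.
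\item $\idrop D$ takes $U\ot V$ to $U$ if $V\lez D$.
\item $\iread(q,q)$ takes $U$ to $U$, by Lemma~\ref{lem:basic}(a).
\item If $\iread(p',q)$ takes $U$ to $V$, then $\iread(p,q)$ takes $(p/p')\ot U$ to $V$, by Lemma~\ref{lem:basic}(b).
\end{itemize}

We let a non-empty list of formulae stand for its left-associated tensor. A \emph{loop} is one of the lists $\ell$, $e_jf_j$, $d_je_jf_j$. By \eqref{eq:data}, every loop is $\lez\ell$. So by Lemma~\ref{lem:basic}(c), a $\iread$ can remove formulae $p/p'$ from the front of a list, and can remove loops while in state $z$, provided that something remains. A \emph{slot for $j$} is one of three lists: the empty list, $d_je_jf_j$, or the \emph{full} slot $e_jf_j$.

\begin{lemma}\label{lem:runs}
Let $\sigma$ be a slot for $j$ and $\Gamma$ a non-empty list.
\begin{enumerate}
\item[(a)] $\iset_j$ takes $\sigma\Gamma$ to $\Gamma e_jf_j$.
\item[(b)] $\icopy_j$ takes $\sigma\Gamma$ to $\Gamma d_je_jf_j$.
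\item[(c)] If $\sigma$ is full, then $\icopy_j$ also takes $\sigma\Gamma$ to $\Gamma e_jf_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let the $\iread$ remove $\sigma$. The first three instructions of $\icopy_j$ lead to $U=e_j\ot(f_j\ot(\sigma\Gamma d_j))$.

For (b), let $\iread(z,z)$ remove nothing. Then put $e_j$ and drop it again, using \eqref{eq:data}. We are back at $U$. Now $\iread(z,r_j)$ removes $e_j$, and $\iread(r_j,z)$ removes $f_j$ and $\sigma$. This leaves $\Gamma d_j$, to which $e_jf_j$ is appended.

For (c), let $\iread(z,z)$ remove the two locked formulae. After $\iput e_j$ we have $\sigma\Gamma d_je_j\lez(\sigma\Gamma)\ot(d_j\ot e_j)$, so we can drop $d_j\ot e_j$ by \eqref{eq:data}. The next two instructions remove the two formulae of $\sigma$. This leaves $\Gamma$, to which $e_jf_j$ is appended.
\end{proof}

\begin{lemma}\label{lem:sat}
If $\varphi$ is satisfiable, then $\ell\lez K_1$.
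\end{lemma}
\begin{proof}
First, $\ell\lez P_{i,t}$ for all $i,t$. Indeed, let the first $\iread$ remove nothing and apply Lemma~\ref{lem:runs}(a,b) with empty slots. This produces a list of loops, all of which the last $\iread$ removes, leaving $y$.

Fix a satisfying assignment $t_1,\dots,t_n$. An \emph{$i$-store} is a non-empty list $\ell^a\sigma_1\cdots\sigma_m$ with $a\in\{0,1\}$, where $\sigma_j$ is a slot for $j$ that is full whenever $j\in J(h,t_h)$ for some $h<i$. We show by downward induction on $i$ that $\Sigma\lez K_i$ for every $i$-store $\Sigma$. This suffices, because $\ell$ is a $1$-store.

For $i=n+1$, all slots are full. The successive reads remove $\ell^ae_1$, then $f_1e_2$, and so on up to $f_m$, leaving $y$.

For $i\leq n$, write $t=t_i$. We must show that
\[
(\ell\ot(\Sigma c_i))\ot\ell\lez P_{i,0}*P_{i,1}.
\]
If $t=0$, it is enough to show $\ell\ot(\Sigma c_i)\lez P_{i,0}$, since $\ell\lez P_{i,1}$. If $t=1$, then by $\alpha$ it is enough to show $\Sigma c_i\ell\lez P_{i,1}$, since $\ell\lez P_{i,0}$. In both cases the first instruction of $P_{i,t}$ leads to $\sigma_1\cdots\sigma_mc_i\ell^t$. By Lemma~\ref{lem:runs}, the program $\kappa_1;\dots;\kappa_m$ takes this to $c_i\Sigma'$ for an $(i+1)$-store $\Sigma'$. We let the last $\iread$ remove nothing. The induction hypothesis then gives
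\[
c_i\Sigma'y\lez(c_i\ot\Sigma')\ot y\lez(c_i\ot K_{i+1})\ot y\lez y. \qedhere
\]
\end{proof}

\section{A Model of Bracketed Words}\label{sec:model}

To rule out unintended runs we use a model based on the bracketing functions of Huang and Tamari \cite{HT}. An element $x$ of $\W$ is a word, possibly empty, whose letters are product-free formulae, together with a function $b_x$ satisfying
\[
i<b_x(i)\leq|x|\qquad(1\leq i<|x|).
\]
We think of a bracket that opens after letter $i$ and closes after letter $b_x(i)$. Put $x\leq x'$ if the words agree and $b_x\leq b_{x'}$ pointwise. The product $x\cdot v$ is the concatenation, with the brackets of both factors retained. If both factors are non-empty, there is one new bracket, $b_{x\cdot v}(|x|)=|x|+|v|$.

The product is monotone and the empty word is a two-sided unit. For non-empty $u,v,w$, the elements $(u\cdot v)\cdot w$ and $u\cdot(v\cdot w)$ differ only in the bracket that opens after $u$, which is longer in the second. So $\W$ is a skew monoidal preorder.

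A \emph{cut} of $x$ is a number $k$ with $0\leq k\leq|x|$ such that there is no $i$ with $i<k<b_x(i)$. Every suffix of $x$, and every prefix that ends at a cut, inherits its brackets from $x$. Directly from the definitions:
\begin{equation}\label{eq:cut}
\parbox{0.82\textwidth}{if $x\leq u\cdot v$, then $|u|$ is a cut of $x$, and the corresponding prefix and suffix of $x$ are below $u$ and $v$ respectively.}
\end{equation}

We choose the valuation as in normalization by evaluation \cite{BS}. Let $\neu$ and $\Vdash$ be the least relations between $\W$ and product-free formulae such that:
\begin{itemize}
\item $A\neu A$, where the first $A$ is a one-letter word;
\item if $x\neu A/B$ and $v\Vdash B$, then $x\cdot v\neu A$;
\item if $x\neu B\bs A$ and $v\Vdash B$, then $v\cdot x\neu A$;
\item if $x\leq x'$ and $x'\neu p$ for an atom $p$, then $x\Vdash p$;
\item if $x\cdot B\Vdash A$, then $x\Vdash A/B$; if $B\cdot x\Vdash A$, then $x\Vdash B\bs A$.
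\end{itemize}
The implications in the last item can be reversed, and $\Vdash$ is downward closed by induction on the formula. The \emph{head} of a formula is the atom reached by repeatedly taking numerators. Thus $x\Vdash p$ means that $x$ is below an element obtained from one of its letters, with head $p$, by supplying all the arguments of that letter. In particular, $x$ is non-empty.

\begin{lemma}\label{lem:truth}
If $A\leq C$ for product-free $A$ and $C$, then $A\Vdash C$.
\end{lemma}
\begin{proof}
Put $\sem p=\{x\mid x\Vdash p\}$. We show by induction on $A$ that $x\neu A$ implies $x\in\sem A$, and that $x\in\sem A$ implies $x\Vdash A$. Atoms are clear. If $x\neu A/B$ and $v\in\sem B$, then $v\Vdash B$, so $x\cdot v\neu A$ and $x\cdot v\in\sem A$. Hence $x\in\sem{A/B}$. If $x\in\sem{A/B}$, then $x\cdot B\in\sem A$ because $B\neu B$, and so $x\Vdash A/B$. The other division is treated in the same way. Now apply \eqref{eq:sound} to the one-letter word $A\in\sem A$.
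\end{proof}

A \emph{data word} is an element of $\W$ whose letters are among the $\ell,e_j,f_j,d_j,c_i,y$. We define \emph{paths} between states inductively, ignoring brackets.
\begin{itemize}
\item The empty word is a path from $p$ to $p$.
\item If $p/p'$ is one of $\ell,e_j,f_j$ and $w$ is a path from $p'$ to $q$, then $(p/p')\,w$ is a path from $p$ to $q$.
\item If $v$, $v'$, $w$ are paths from $z$ to $r_j$, from $r_j$ to $z$, and from $z$ to $q$, then $d_jvv'w$ is a path from $z$ to $q$.
\end{itemize}

\begin{lemma}[Inversion]\label{lem:inv}
Let $x$ be a data word and let $p,q$ be states.
\begin{enumerate}
\item[(a)] If $x\Vdash p/q$, then $x$ is a path from $p$ to $q$.
\item[(b)] If $x\Vdash p/(K\bs q)$, then $x$ consists of a path from $p$ to $q$ followed by a suffix $x'\Vdash K$.
\item[(c)] If $x\Vdash A*B$, then $x$ has a cut with prefix $u\Vdash A$ and suffix $v\Vdash B$.
\end{enumerate}
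\end{lemma}
\begin{proof}
We prove (a) and (b) together by induction on $|x|$. Let $H$ be $q$ or $K\bs q$ respectively, so that $x\cdot H\Vdash p$. Consider the letter with head $p$ that witnesses this. There are three cases.

If it is $H$, then $p=q$. In (a) the word $x$ is then empty. In (b) we have $x\cdot H\leq u\cdot H$ with $u\Vdash K$, so $x\Vdash K$ by \eqref{eq:cut}.

If it is a letter $p/p'$ among $\ell,e_j,f_j$, then $x\cdot H\leq(p/p')\cdot w$ with $w\Vdash p'$. Let $x_0$ be $x$ without its first letter. By \eqref{eq:cut} we have $x_0\cdot H\Vdash p'$, and the induction hypothesis applies to $x_0$.

Otherwise it is some $d_j$, and $p=z$. Then $x\cdot H\leq((d_j\cdot v)\cdot v')\cdot w$ with $v\Vdash e_j$, $v'\Vdash f_j$ and $w\Vdash z$. As $w$ is non-empty, it contains the last letter $H$. So $v$ and $v'$ are data words shorter than $x$. By (a) they are paths from $z$ to $r_j$ and from $r_j$ to $z$. The remaining suffix $x_0$ of $x$ satisfies $x_0\cdot H\Vdash z$, and the induction hypothesis applies to it.

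For (c), let $H=B\bs(A\bs s)$. This is the only letter of $x\cdot H$ with head $s$. Hence $x\cdot H\leq u\cdot(v\cdot H)$ with $u\Vdash A$ and $v\Vdash B$, and two uses of \eqref{eq:cut} finish the proof.
\end{proof}

Call an occurrence of $e_j$ in a word \emph{live} if it is not immediately preceded by any letter $d_k$. Let $\live(x)$ be the set of those $j$ for which $x$ has a live $e_j$. Deleting a suffix cannot enlarge $\live(x)$. Neither can deleting a prefix that does not end in some $d_k$.

\begin{lemma}\label{lem:paths}
A path contains no $c_i$ and no $y$, and does not end in any $d_k$. A non-empty path to $r_j$ ends in a live $e_j$.
\end{lemma}
\begin{proof}
The first sentence follows by induction on paths, since the path $v'$ in the third clause is non-empty. A second induction shows that a non-empty path to $r_j$ has the form $ue_j$, where $u$ is a path to $z$. By the first sentence, $u$ does not end in any $d_k$.
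\end{proof}

Consequently a $\iread$, in the sense of Lemma~\ref{lem:inv}(b), never deletes $c_i$ or $y$ and never enlarges $\live$. Call a data word \emph{plain} if it contains neither $y$ nor any $c_h$. Call it \emph{$i$-marked} if it is a plain word with one letter $c_i$ inserted.

\begin{lemma}[Copying]\label{lem:copy}
Let $x$ be $i$-marked.
\begin{enumerate}
\item[(a)] If $x\Vdash\iset_j[K]$, then some $i$-marked $x'\Vdash K$ has $\live(x')\subseteq\live(x)\cup\{j\}$.
\item[(b)] If $x\Vdash\icopy_j[K]$, then some $i$-marked $x'\Vdash K$ has $\live(x')\subseteq\live(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from Lemmata~\ref{lem:inv}(b) and \ref{lem:paths}.

For (b), we follow the instructions using Lemma~\ref{lem:inv}. The first three lead to
\[
u=e_j\cdot(f_j\cdot(x\cdot d_j)),\qquad\text{where } b_u(1)=|u| .
\]
The instruction $\idrop(\ell/f_j)$ will delete a suffix $v\Vdash\ell/f_j$. Then $v\cdot f_j\Vdash z/z$, so $vf_j$ is a path from $z$ to $z$. Therefore $v$ is non-empty and does not contain $c_i$. We distinguish two cases, according to the path deleted by $\iread(z,z)$.

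\emph{The path is empty.} Then the $\mathsf{drop}$ is applied to $u\cdot e_j$. Because $b_u(1)=|u|$, the only possible cuts are $0$, $1$, $|u|$ and $|u|+1$. The suffixes at $0$ and $1$ contain $c_i$, and the suffix at $|u|+1$ is empty. So the cut is $|u|$ and we are back at $u$. The next two reads delete non-empty paths, so together they delete at least the initial $e_jf_j$. What remains is $x_0d_j$, where $x_0$ is an $i$-marked suffix of $x$ with $\live(x_0)\subseteq\live(x)$. The final word is $x_0d_je_jf_j$, in which the new $e_j$ is not live.

\emph{The path is non-empty.} The single letter $e_j$ is not a path from $z$ to $z$, so at least the initial $e_jf_j$ is deleted. What remains is again $x_0d_j$, with $x_0$ as above. Next, $e_j$ is appended and a non-empty suffix is dropped. This leaves an $i$-marked prefix $x_1$ of $x_0d_j$, and $\live(x_1)\subseteq\live(x)$. The instruction $\iread(z,r_j)$ shows that $x_1$ begins with a path from $z$ to $r_j$. By Lemma~\ref{lem:paths}, $j\in\live(x_1)\subseteq\live(x)$. The remaining instructions can add only $j$ to $\live$, so the final word is as required.
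\end{proof}

\begin{lemma}[Choosing a value]\label{lem:round}
Let $x$ be plain and $x\Vdash K_i$ with $i\leq n$. There are $t\in\{0,1\}$ and a plain $x'\Vdash K_{i+1}$ such that $\live(x')\subseteq\live(x)\cup J(i,t)$.
\end{lemma}
\begin{proof}
We have $(\ell\cdot(x\cdot c_i))\cdot\ell\Vdash P_{i,0}*P_{i,1}$. The bracket that opens after the first letter closes after $c_i$, so no cut lies inside the factor $xc_i$. By Lemma~\ref{lem:inv}(c) there are $t$ and $u\Vdash P_{i,t}$, where $u$ is $xc_i$ with possibly a letter $\ell$ on either side. Thus $u$ is $i$-marked and $\live(u)=\live(x)$.

Following the instructions of $P_{i,t}$ with Lemmata~\ref{lem:inv}--\ref{lem:copy}, we reach an $i$-marked $u'$ such that
\[
u'\cdot y\Vdash y,\qquad \live(u')\subseteq\live(x)\cup J(i,t).
\]
The letters with head $y$ in this word are $y$ and $c_i$. The witness cannot be $y$, since the word has at least two letters. Hence $u'\cdot y\leq(c_i\cdot x')\cdot w$ with $x'\Vdash K_{i+1}$ and $w\Vdash y$. The non-empty word $w$ contains the last letter $y$. So the word of $x'$ is the factor of $u'$ that starts just after $c_i$ and has length $|x'|$. It is therefore plain, and $\live(x')\subseteq\live(u')$.
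\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
By Lemma~\ref{lem:sat}, it remains to show that $\ell\leq K_1$ implies that $\varphi$ is satisfiable. Lemma~\ref{lem:truth} gives $\ell\Vdash K_1$, and $\live(\ell)=\emptyset$. Applying Lemma~\ref{lem:round} $n$ times gives values $t_1,\dots,t_n$ and a plain $x\Vdash K_{n+1}$ with $\live(x)\subseteq\bigcup_iJ(i,t_i)$. For $j\leq m$, the $j$th read of $K_{n+1}$ deletes a path to $r_j$ from a different state. By Lemma~\ref{lem:paths}, $j\in\live(x)$. Thus every clause is satisfied.
\end{proof}

Together with Theorem~\ref{thm:np}, this proves our main result.

\begin{theorem}[NP-completeness]\label{thm:main}
Existence of a map $A\to C$ in the free skew biclosed category on countably many atoms is NP-complete. So is derivability in the non-associative Lambek calculus extended by $\alpha$. Both statements remain true when $A$ and $C$ are required to be product-free.
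\end{theorem}

The passage from $\ell\leq K_1$ to an assignment used only the inclusion $\sem\ell\subseteq\sem{K_1}$ in the down-sets of $\W$. These form a distributive lattice, and $\I$ is a two-sided unit for their tensor. The lower bound therefore covers a whole interval of logics.

\begin{corollary}\label{cor:interval}
Every logic that contains $\lez$ and is sound for the down-sets of $\W$ is NP-hard. In particular, hardness persists when $\lambda$, $\rho$ or both are made invertible, as in \cite{UVZn}, and when lattice connectives are added.
\end{corollary}

\section{A Polynomial Subsystem}\label{sec:poly}

We assign polarities to the subformula occurrences of a formula $F$ in the usual way: $F$ is positive, and polarity changes exactly on passing to a denominator. Call $F$ \emph{one-sided} if it has no positive $\bs$ and no negative $\ot$ or $\I$.

Let $\mathbf L_1$ be the associative Lambek calculus with unit, in which antecedents are possibly empty lists. We use the standard fact that every derivable sequent of $\mathbf L_1$ has a cut-free derivation with atomic identity axioms \cite{Lam58,Lam69}. For one-sided $F$, such a derivation of $\seq{}{F}$ uses only $/\mathsf L$, $/\mathsf R$, $\bs\mathsf L$, $\ot\mathsf R$ and $\I\mathsf R$. Considering empty antecedents loses nothing, since $\seq{A_1,\dots,A_k}{C}$ is derivable in $\mathbf L_1$ iff $\seq{}{(C/A_k)/\cdots/A_1}$ is.

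Fix a one-sided $F$ with $N$ leaves, a leaf being an occurrence of an atom or of $\I$. The \emph{points} of $F$ are a symbol $0$ and one further point for each positive occurrence of $/$. A \emph{labelling} assigns a point to each occurrence of a binary connective. It determines a \emph{span}, a pair of points, for every subformula occurrence. The span of $F$ is $(0,0)$. If $D$ has span $(a,b)$ and its main connective has label $c$, then the spans of its immediate subformulae are given by the table below. The last column orders the two subformulae, and so orders the leaves of $F$.
\[
\begin{array}{l|c|c|c}
D & \text{span of }A & \text{span of }B & \text{order}\\\hline
A\ot B\text{ positive} & (a,c) & (c,b) & B,A\\
A/B\text{ positive} & (a,c) & (b,c) & B,A\\
A/B\text{ negative} & (a,c) & (b,c) & A,B\\
B\bs A\text{ negative} & (c,b) & (c,a) & B,A
\end{array}
\]
A \emph{labelled linking} is a labelling together with a non-crossing perfect matching of the atomic leaves, subject to three conditions.
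\begin{enumerate}
\item[(L1)] A positive $A/B$ with span $(a,b)$ is labelled by its own point $c$, and $a\neq c$.
\item[(L2)] Matched leaves have the same atom, opposite polarities and the same span.
\item[(L3)] The two points in the span of a leaf $\I$ are equal.
\end{enumerate}

\begin{lemma}\label{lem:tolink}
If $\seq{}{F}$ is derivable in $\mathbf L_1$, then $F$ has a labelled linking.
\end{lemma}
\begin{proof}
Take a cut-free derivation with atomic axioms. Working upwards, we give each sequent $\seq{A_1,\dots,A_k}{C}$ points $a_0,\dots,a_k$, so that $A_i$ has span $(a_{i-1},a_i)$ and $C$ has span $(a_0,a_k)$. The root gets the point $0$. At $/\mathsf R$ we use the point of the principal connective, both as its label and as the new last point. This point has not appeared lower in the derivation, so (L1) holds. At $/\mathsf L$ and $\bs\mathsf L$ the label is the point at the far end of the context of the argument. At $\ot\mathsf R$ it is the point where the context is split. These choices agree with the table. The identity axioms give a matching satisfying (L2), and $\I\mathsf R$ gives (L3).

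List the leaves of a sequent as those of $A_1,\dots,A_k,C$ in turn. The rule $/\mathsf R$ does not change this list. For each rule with two premises, the list of the conclusion is obtained by inserting the list of one premise as a contiguous block into that of the other. For $/\mathsf L$ the block is first rotated cyclically. Both operations preserve non-crossing matchings.
\end{proof}

\begin{lemma}\label{lem:fromlink}
If $F$ has a labelled linking, then $\I\leq F$.
\end{lemma}
\begin{proof}
Call the denominator of a positive $/$ a \emph{hypothesis}, and regard a hypothesis with span $(b,c)$ as an edge from $b$ to $c$. By (L1), no edge ends at $0$ and exactly one edge ends at each other point. A \emph{route} for an occurrence $D$ with span $(a,b)$ is a walk $B_1,\dots,B_k$ from $a$ to $b$ such that $\I\ot B_1\ot\dots\ot B_k\leq D$. A route for $F$ ends at $0$ and so is empty. It therefore suffices to find one.

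Every occurrence falls under exactly one of the following cases. In each case we obtain a route for it from routes for certain other occurrences, its \emph{prerequisites}.
\begin{itemize}
\item A hypothesis is a route for itself, by $\lambda$.
\item A positive $\I$ has the empty route, by (L3).
\item A positive atom takes a route for its partner, by (L2).
\item For a positive $A\ot B$, concatenate routes for $A$ and $B$ and use Lemma~\ref{lem:basic}(d).
\item For the numerator of a negative $A/B$, concatenate routes for $A/B$ and $B$. For the numerator of a negative $B\bs A$, concatenate routes for $B$ and $B\bs A$. In both cases use Lemma~\ref{lem:basic}(d) and (a).
\item For a positive $A/B$ with span $(a,b)$ and label $c$, take a route for $A$. It leads from $a$ to $c\neq a$, so it is non-empty, and its last edge must be $B$. By residuation, deleting this edge gives a route for $A/B$.
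\end{itemize}
No occurrence has $F$ as a prerequisite, and every other occurrence is a prerequisite of at most one. Indeed, the only possible user of a negative atom is its partner, and that of a negative division is its numerator. The only user of the denominator of a negative division is the numerator of that division. Any other positive occurrence is used only by its parent. Hence the occurrences reachable from $F$ through prerequisites form a finite tree, and induction on this tree gives a route for $F$.
\end{proof}

\begin{theorem}[Polynomial subsystem]\label{thm:poly}
For a one-sided formula $F$ with $N$ leaves, we have $\I\leq F$ iff $\seq{}{F}$ is derivable in $\mathbf L_1$. This can be decided in $O(N^4)$ steps.
\end{theorem}
\begin{proof}
All the laws generating $\leq$ hold in $\mathbf L_1$. By Lemmata~\ref{lem:tolink} and \ref{lem:fromlink}, both conditions are therefore equivalent to the existence of a labelled linking.

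Number the leaves $1,\dots,N$ in the chosen order. For $0<i<N$, let $t_i$ be the label of the connective that separates leaves $i$ and $i+1$, that is, of their nearest common ancestor. Put $t_0=t_N=0$. By induction from the table, leaf $i$ has span $(t_{i-1},t_i)$ if it is negative and $(t_i,t_{i-1})$ if it is positive.

The first point in the span of any occurrence is $t_i$ for an index $i$ that depends only on $F$ and the occurrence. So (L1), together with $t_0=t_N=0$, amounts to separate constraints $t_i\in T_i$, for sets $T_i$ that are easily computed from $F$. For matched leaves $i<j$, equality of spans says that $t_{i-1}=t_j$ and $t_i=t_{j-1}$. For a leaf $\I$ at position $i$, (L3) says that $t_{i-1}=t_i$.

Let $R$ be the least relation closed under these rules:
\begin{itemize}
\item $R(i,i,t)$ if $t\in T_i$;
\item $R(i-1,i,t)$ if leaf $i$ is $\I$ and $t\in T_{i-1}\cap T_i$;
\item $R(i-1,j,t)$ if leaves $i<j$ have the same atom and opposite polarities, $t\in T_{i-1}\cap T_j$, and $R(i,j-1,t')$ for some $t'$;
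\item $R(i,k,t)$ if $R(i,j,t)$ and $R(j,k,t)$.
\end{itemize}
Consider the choices of $t_i\in T_i,\dots,t_j\in T_j$ and of a non-crossing matching of the atomic leaves among $i+1,\dots,j$ that satisfy (L2) and (L3) there. Induction on $j-i$, splitting after the partner of leaf $i+1$ or after that leaf itself if it is $\I$, shows two things. Every such choice has $t_i=t_j$, and one exists with $t_i=t$ iff $R(i,j,t)$. So a labelled linking exists iff $R(0,N,0)$. There are $O(N^3)$ triples, and each is decided in $O(N)$ steps in order of increasing $j-i$.
\end{proof}

In contrast, deciding $\I\leq F$ is NP-complete for arbitrary product-free $F$. To see this, take $F=K_1/\ell$. By $\lambda$, $\ell\leq K_1$ implies $\I\leq F$. Conversely, $\I\leq F$ gives $\sem\ell\subseteq\sem{K_1}$ in the down-sets of $\W$, so $\varphi$ is satisfiable.

\section{Comparison with Pentus and Savateev}\label{sec:comp}

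Our reduction takes its overall plan from Pentus \cite{Pen}: there is one stage for each variable, and the stage chooses between two ways of updating a record of the satisfied clauses. The means of keeping the record are different. The sequents of Pentus and Savateev are hard to decide in the presence of full associativity, whereas ours become trivial. With the inverse of $\alpha$, the run in Lemma~\ref{lem:runs}(b) could drop $d_j$ together with $e_j$ while the locked formulae are still in place. Then $\icopy_j$ could fill every slot, and so $\seq{\ell}{K_1}$ is derivable in the associative calculus for every $\varphi$. The hardness comes from the constraint that the Tamari order imposes on brackets.

Moot \cite{Moo} has recently proved NP-completeness of recognition for fixed grammars in several type-logical systems, allowing partial associativity. His construction also requires medial extraction and non-deterministic infixation. The logic considered here has neither, and cannot change the order of formulae.

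Savateev's algorithm for one division \cite{Sav09} searches for a non-crossing matching by dynamic programming, as ours does. A.~Pentus and M.~Pentus \cite{PP} extended it to one division with a negative modality for weakening. Theorem~\ref{thm:poly} contains the case of one division with empty antecedents allowed, and adds the other division in negative position and the tensor and unit in positive position. Our spans are the string positions of the first-order translation of Moot and Piazza \cite{MP}. The additional observation is that, for one-sided formulae, each point is the target of at most one hypothesis. This is why the local condition (L1) can replace the global acyclicity condition on proof nets.

Finally, $\mathbf L_1$ is invariant under left-right reflection, so Theorem~\ref{thm:poly} also applies to it with the two divisions exchanged. Savateev's NP-completeness theorem for the product-free calculus with empty antecedents \cite{Sav11} is thus sharp in a new sense: deleting either right rule from the cut-free calculus makes derivability polynomial.

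\section{Conclusion and Future Work}\label{sec:concl}

We have determined the complexity of existence of maps in the free skew biclosed category. The stoup calculus of \cite{UVZ} extends to both of Lambek's divisions and has derivations of polynomial size. Unless $\mathrm P=\mathrm{NP}$, however, no refinement of it can decide derivability in polynomial time, even without tensor and unit.

Our results concern existence of maps only, and we have not studied their equality. We have also left unclassified the formulae that contain negative tensors but no positive $\bs$. A negative tensor gives a point a second incoming edge, so the proof of Lemma~\ref{lem:fromlink} does not apply to them.

The formulae $K_1$ are deeply nested and use a growing number of atoms. It would be interesting to know whether one atom suffices for hardness, and whether bounding the order of formulae gives a polynomial problem, as it does in the associative calculus \cite{Pen10}.

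\end{document}
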